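\documentclass[10pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem*{assA}{Assumption A}
\newtheorem*{assU}{Assumption U}
\newtheorem*{assO}{Assumption O}
\newtheorem*{assC}{Assumption C}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Fl}{\mathfrak{F}}
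\newcommand{\al}{\alpha}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\tr}{Tr}

\begin{document}

\title[Mean field games with controlled L\'evy-type dynamics]{Mean field games with controlled L\'evy-type dynamics: Existence results without Lipschitz conditions and counterexamples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study mean field games for possibly degenerate jump-diffusions in which the drift, the volatility and the whole L\'evy kernel depend on the state, the control and the population. For continuous data satisfying Lyapunov-type growth conditions, we prove that a Markovian equilibrium exists as soon as the state equation with frozen population has pathwise uniqueness. Without any uniqueness, there is still a consistent Markovian strategy against which no control can guarantee a gain. Continuity alone does not give an equilibrium: a concave modulus of continuity for the drift ensures existence if and only if it satisfies Osgood's condition. We also give a convexity condition under which the equilibrium control is strict, and show that convexity in the jump size is not enough.
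\end{abstract}

\maketitle

\section{Introduction}

Mean field games (MFGs) describe equilibria of symmetric stochastic games with very many players. They originate in the work of Lasry and Lions \cite{LL} and of Huang, Malham\'e and Caines \cite{HMC}. One of the most general routes to existence is the compactification method of Lacker \cite{La}, which Benazzoli, Campi and Di Persio \cite{BCD} carried over to jump-diffusions.

The games considered here have the following form. A representative player observes a flow $\mu=(\mu_t)_{t\in[0,T]}$ of probability measures on $\R^d$ and chooses a control $\gamma$ with values in a set $A$. The state follows
\begin{equation}\label{eq:intro}
dX_t=b\,dt+\sigma\,dW_t+\int_Z h(\beta(z))\,\widetilde N(dt,dz)+\int_Z\big(\beta(z)-h(\beta(z))\big)N(dt,dz),
\end{equation}
with all coefficients evaluated at $(t,X_{t-},\mu,\gamma_t)$. Here $W$ is a Brownian motion, $N$ is a Poisson random measure with intensity $dt\,\nu(dz)$, $\widetilde N$ is its compensated version and $h$ is a truncation function. The player minimizes
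\[
\E\left[\int_0^T f(t,X_t,\mu,\gamma_t)\,dt+g(X_T,\mu)\right],
\]
and $\mu$ is an equilibrium if it is the flow of marginal laws of an optimal state. The measure $\nu$ may be infinite, and $\beta$ need only be continuous in $\nu$-measure. In particular, the choice $\beta=\beta_0\one_{\{z\le\lambda\}}$ produces jumps whose intensity $\lambda$ depends on the state, the population and the control.

The closest earlier results are these. Lacker \cite{La} treats continuous paths with coefficients that are Lipschitz in the state. In \cite{BCD} the jumps come from one Poisson process with deterministic intensity, and the coefficients are Lipschitz in both the state and the measure. Markovian solutions are obtained there when the coefficients are bounded in these two variables, and intensities depending on the state, the measure and the control are left as an open problem. Liang, Yu and Zhang \cite{LYZ} study reflected jump-diffusions by linear programming. They need only continuity in the measure, allow an intensity depending on time and control, and obtain Markovian relaxed equilibria, but their coefficients are Lipschitz in the state. Shaposhnikov and Shatilovich \cite{SS} replace linear growth by a Lyapunov condition and the Lipschitz condition by a local one-sided one. Their model has no jumps, an uncontrolled volatility and a drift affine in the control. Our growth assumptions are modelled on theirs. A separate line of work relies on an uncontrolled nondegenerate volatility; see \cite[Section 6]{La} and \cite{HS}.

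Our contributions are the following.
\begin{itemize}
\item For continuous data with Lyapunov growth, a Markovian MFG solution exists whenever the state equation with frozen flow has pathwise uniqueness (Theorem \ref{thm:main}). This contains the existence of relaxed and Markovian solutions in \cite{BCD} and the main theorem of \cite{La}, and it settles the problem of general intensities. For jumps of finite activity in uncompensated form, continuity of the jump size and of the intensity is enough (Corollary \ref{cor:power}).\smallskip
\item The underlying result needs no uniqueness (Theorem \ref{thm:twin}). There is always a consistent law such that every deviation admits a solution of the state equation, with the same control and noise, whose cost is at least as large.\smallskip
\item The natural stronger statement, existence for all continuous coefficients, is false. It fails for every non-Osgood modulus of continuity of the drift, and it fails even when the state equation has a unique solution for each piecewise constant control (Theorem \ref{thm:osgood}).\smallskip
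\item Strict Markovian solutions exist under a convexity condition on the L\'evy triplet. The condition on jump sizes in \cite[Assumption C]{BCD} does not suffice (Proposition \ref{prop:nostrict}). All references to \cite{BCD} are to its arXiv version.
\end{itemize}

The proofs in \cite{La,BCD} use the Lipschitz condition to make the set of admissible laws lower hemicontinuous, and then treat unbounded data by truncation. We need neither step. We find a fixed point among the laws whose cost does not exceed the upper semicontinuous envelope of the value function, and we bound that envelope by a coupling. Letting the equilibrium problem resolve an indeterminacy is in the spirit of Simon and Zame \cite{SZ}. That pathwise uniqueness and compactness together give stability is an idea of Kaneko and Nakao \cite{KN}.

Section \ref{sec:setup} sets up the relaxed game. Section \ref{sec:exist} proves existence of relaxed solutions and gives a criterion for pathwise uniqueness. Section \ref{sec:markov} deals with Markovian and strict solutions, and Section \ref{sec:sharp} contains the counterexamples. The estimates and compactness results used along the way are proved in the appendix.

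\section{The relaxed MFG problem with L\'evy-type dynamics}\label{sec:setup}

\subsection{Notation}
We write $\cP(S)$ for the probability measures on a Polish space $S$, with the weak topology, and $m(\phi)=\int\phi\,dm$. On $\cP(\R^d)$ we use the bounded Lipschitz distance $d_{BL}$. Matrices carry the Frobenius norm. A function $\omega\colon[0,\infty)\to[0,\infty)$ is called \emph{sublinear} if it is nondecreasing and concave and $\omega(r)/r\to0$ as $r\to\infty$. Then $\omega(Cr)\le C\omega(r)$ for $C\ge1$, and $\omega(r)\le\eps r+C_\eps$ for every $\eps>0$.

The following objects are fixed throughout: a horizon $T>0$; an initial law $\chi\in\cP(\R^d)$; a nonempty closed set $A\subset\R^q$; a standard Borel space $Z$ with a $\sigma$-finite measure $\nu$; a bounded continuous $h\colon\R^d\to\R^d$ with $h(\xi)=\xi$ for $|\xi|\le1$; a function $V\in C^2(\R^d)$ with $V\ge1$ and $V(x)\to\infty$ as $|x|\to\infty$; and a continuous $\psi\colon A\to[0,\infty)$ with compact sublevel sets.

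A \emph{flow} is a continuous map $\mu\colon[0,T]\to\cP(\R^d)$ with $\|\mu\|:=\sup_t\mu_t(V)<\infty$. The set $\Fl$ of flows carries the metric $\sup_t d_{BL}(\mu_t,\mu'_t)$, and $\Fl_R=\{\mu:\|\mu\|\le R\}$.

\subsection{Assumptions}
The data are Borel functions $b,\sigma,f$ of $(t,x,\mu,\al)\in[0,T]\times\R^d\times\Fl\times A$, with values in $\R^d$, $\R^{d\times d'}$ and $\R$, a Borel function $\beta(t,x,\mu,\al,z)\in\R^d$, and a real function $g(x,\mu)$. The usual case is that they depend on $\mu$ through $\mu_t$, and $g$ through $\mu_T$. The generator is
\begin{equation}\label{eq:L}
L\phi(t,x,\mu,\al)=b\cdot D\phi(x)+\tfrac12\tr[\sigma\sigma^\top D^2\phi(x)]+\int_Z\big[\phi(x+\beta)-\phi(x)-h(\beta)\cdot D\phi(x)\big]d\nu .
\end{equation}
We set $\kappa=|b|+|\sigma|^2+\int_Z(|\beta|^2\wedge1)\,d\nu$, so that $|L\phi|\le C\|\phi\|_{C^2}\,\kappa$ for $\phi\in C^2_b$.

\begin{assA}
There are a constant $c>0$ and a sublinear function $\omega$ such that:
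\begin{enumerate}[({A}.1)]
\item $\chi(V)<\infty$.
\item For all $t$ and $R$, the functions $b,\sigma,f,g$ are continuous in $(x,\mu,\al)\in\R^d\times\Fl_R\times A$, and along convergent sequences in this set
\[
\int_Z|\beta(t,x_n,\mu^n,\al_n,z)-\beta(t,x,\mu,\al,z)|^2\wedge1\;\nu(dz)\to0 .
\]
\item For every $R$ there is a sublinear $\omega_R$ with $\kappa(t,x,\mu,\al)\le\omega_R(\psi(\al))$ whenever $|x|\le R$ and $\mu\in\Fl_R$.
\item $LV(t,x,\mu,\al)\le c\big(V(x)+\mu_t(V)+\psi(\al)\big)+\omega(\|\mu\|)$.
\item With $e(x,\mu)=\omega(V(x))+\omega(\|\mu\|)$,
\[
\psi(\al)-e(x,\mu)\le f(t,x,\mu,\al)\le c\,\psi(\al)+e(x,\mu),\qquad|g(x,\mu)|\le e(x,\mu).
\]
\end{enumerate}
\end{assA}

By (A.3), $LV$ is well defined in $(-\infty,\infty]$, so (A.4) makes sense. No modulus of continuity and no nondegeneracy is imposed. The model case is $V=(1+|x|^2)^{p'/2}$ and $\psi$ a multiple of $|\al|^{p'}$, with costs of order $p<p'$ in the state; see Corollary \ref{cor:power}.

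\subsection{Relaxed controls and admissible laws}
Let $\cV$ be the set of measures $\Gamma(dt,d\al)=dt\,\Gamma_t(d\al)$ on $[0,T]\times A$ with $\Gamma_t\in\cP(A)$, under the weak topology. A control is \emph{strict} if $\Gamma_t$ is a Dirac mass for a.e.\ $t$. The function $\Psi(\Gamma)=\int\psi\,d\Gamma$ has compact sublevel sets in $\cV$.

Let $\cD$ be the set of c\`adl\`ag paths $[0,\infty)\to\R^d$ that are constant on $[T,\infty)$, with the Skorokhod topology. On $\Omega=\cV\times\cD$ we use the canonical pair $(\Gamma,X)$, its filtration, and a predictable version of $(\Gamma_t)$ as in \cite[Lemma 3.2]{La}. We write $\Psi(P)=\E^P[\Psi(\Gamma)]$ and
\[
S_r=\inf\{t\ge0:|X_t|\ge r\text{ or }|X_{t-}|\ge r\}.
\]

\begin{definition}
For $\mu\in\Fl$, the set $\cR(\mu)$ of \emph{admissible laws} consists of the $P\in\cP(\Omega)$ such that $P\circ X_0^{-1}=\chi$, $\Psi(P)<\infty$, and
\[
\cM^{\mu,\phi}_t=\phi(X_t)-\int_{[0,t\wedge T]\times A}L\phi(s,X_s,\mu,\al)\,\Gamma(ds,d\al)
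\]
is a local martingale for every $\phi\in C_c^\infty(\R^d)$.
\end{definition}

By (A.3), the process $\cM^{\mu,\phi}$ stopped at $S_r$ is dominated by a multiple of $1+\Psi(\Gamma)$. The last condition thus says that these stopped processes are martingales. In particular $\cR(\mu)$ is convex.

A \emph{set-up} is a filtered probability space satisfying the usual conditions and carrying three objects: a predictable $\cP(A)$-valued process $\Gamma$ with $\E[\Psi(\Gamma)]<\infty$; a vector $M$ of $d'$ orthogonal continuous martingale measures with intensity $\Gamma_t(d\al)dt$; and an integer-valued random measure $\cN$ with compensator $\Gamma_t(d\al)\nu(dz)dt$. The relaxed state equation is
\begin{equation}\label{eq:sde}
dX_t=\int_A b\,\Gamma_t(d\al)dt+\int_A\sigma\,M(dt,d\al)+\int_{A\times Z}h(\beta)\,\widetilde\cN(dt,d\al,dz)+\int_{A\times Z}(\beta-h(\beta))\,\cN(dt,d\al,dz),
\end{equation}
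with coefficients evaluated at $(t,X_{t-},\mu,\al)$ and $X_0\sim\chi$. For strict controls it reduces to \eqref{eq:intro}.

\begin{lemma}\label{lem:rep}
Assume \textup{(A.3)}. Then $\cR(\mu)$ is the set of laws of the pairs $(\Gamma,X)$ solving \eqref{eq:sde} on some set-up. Under each $P\in\cR(\mu)$, the process $X$ has no fixed time of discontinuity, and $\cM^{\mu,\phi}$ is a true martingale for $\phi\in C_c^\infty$.
\end{lemma}

\begin{proof}
Solutions of \eqref{eq:sde} have admissible laws by It\^o's formula. Conversely, let $P\in\cR(\mu)$. By approximation and dominated convergence, the stopped processes $\cM^{\mu,\phi}_{\cdot\wedge S_r}$ are martingales for all $\phi\in C^2_b$. By \cite[Theorem II.2.42]{JS}, $X$ is a semimartingale whose differential characteristics are the $\Gamma_t$-averages of $b$, $\sigma\sigma^\top$ and $\nu\circ\beta^{-1}|_{\R^d\setminus\{0\}}$. These are densities with respect to $dt$, so there is no fixed time of discontinuity.

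We use two representation theorems, each valid on an extension of the space. First, a continuous local martingale with covariation $\int\!\!\int\sigma\sigma^\top\Gamma_t(d\al)dt$ can be written as $\int\!\!\int\sigma\,dM$ \cite[Theorem III-10]{EKM}. Second, suppose that the compensator of a jump measure is the image of $dt\,n(dy)$ under a predictable map, for a $\sigma$-finite measure $n$ on a standard space. Then the jump measure is the image under that map of a Poisson random measure with intensity $dt\,n(dy)$ \cite[Theorem II.7.4]{IW}.

Take a Borel map $\mathsf a\colon\cP(A)\times[0,1]\to A$ such that $\mathsf a(\lambda,\cdot)$ has law $\lambda$ under Lebesgue measure. Apply the second theorem to $n=\nu(dz)du$ and the map $\beta(t,X_{t-},\mu,\mathsf a(\Gamma_t,u),z)$. Let $\cN$ be the image of the Poisson measure under $(t,z,u)\mapsto(t,\mathsf a(\Gamma_t,u),z)$. The canonical decomposition of $X$ is then \eqref{eq:sde}.

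Finally, let $0\le\phi\in C_c^\infty$. Outside the support of $\phi$ we have $L\phi\ge0$, so $(L\phi)^-\le C(1+\psi)$ everywhere. The stopped martingale identity and monotone convergence give
\[
\E\int(L\phi)^+d\Gamma\le\|\phi\|_\infty+\E\int(L\phi)^-d\Gamma<\infty .
\]
Hence $\cM^{\mu,\phi}$ is dominated by an integrable variable. Every test function is a difference of two nonnegative ones.
\end{proof}

\subsection{Twins and pathwise uniqueness}
For $\mu,\mu'\in\Fl$, let $\cQ(\mu,\mu')$ be the set of laws of the triples $(\Gamma,X,Y)$ such that, on one set-up, $X$ solves \eqref{eq:sde} with flow $\mu$, $Y$ solves it with flow $\mu'$, and $X_0=Y_0$.

The pair $(X,Y)$ solves an equation of the form \eqref{eq:sde} in $\R^{2d}$, with parameter $(\mu,\mu')$ and truncation function $(h,h)$. We call it the \emph{doubled system}. With the Lyapunov function $V(x)+V(y)$ it inherits (A.1)--(A.3), as well as the following consequence of (A.4):
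\begin{equation}\label{eq:weakL}
LV\le C_R(V+\psi)\qquad\text{for flows in }\Fl_R .
\end{equation}
Lemma \ref{lem:rep} and Proposition \ref{prop:compact} use nothing else, so both apply to the doubled system, whose set of admissible laws is $\cQ(\mu,\mu')$.

\begin{definition}
A law $P''\in\cR(\mu)$ is a \emph{twin} of $P'\in\cR(\mu)$ if there is $Q\in\cQ(\mu,\mu)$ under which $(\Gamma,X)\sim P'$ and $(\Gamma,Y)\sim P''$.
\end{definition}

\begin{assU}[pathwise uniqueness]
For all $\mu\in\Fl$ and $Q\in\cQ(\mu,\mu)$ we have $Q(X=Y)=1$.
\end{assU}

We say that U holds \emph{for strict controls} if this is required only when $\Gamma$ is $Q$-a.s.\ strict. That is ordinary pathwise uniqueness for \eqref{eq:intro}.

\subsection{Relaxed mean field game}
For $P\in\cR(\mu)$, Lemmas \ref{lem:rep} and \ref{lem:moment} show that $m^P=(P\circ X_t^{-1})_{t\in[0,T]}$ is a flow and that the cost
\[
J(\mu,P)=\E^P\left[\int_{[0,T]\times A}f(t,X_t,\mu,\al)\,\Gamma(dt,d\al)+g(X_T,\mu)\right]
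\]
is finite. We put $v(\mu)=\inf_{P\in\cR(\mu)}J(\mu,P)$.

\begin{definition}
A \emph{relaxed MFG solution} is a law $P\in\cR(\mu)$ with $m^P=\mu$ and $J(\mu,P)=v(\mu)$. An admissible law is \emph{Markovian} if a.s.\ $\Gamma_t=\widehat\Gamma(t,X_t)$ for a.e.\ $t$, where $\widehat\Gamma\colon[0,T]\times\R^d\to\cP(A)$ is Borel. It is \emph{strict Markovian} if moreover $\widehat\Gamma=\delta_{\widehat\gamma}$ for a Borel function $\widehat\gamma$.
\end{definition}

As in \cite{La,BCD}, the word Markovian refers to the feedback form of the control.

\section{Existence of a relaxed MFG solution}\label{sec:exist}

We begin with the result that requires no uniqueness.

\begin{theorem}\label{thm:twin}
Under Assumption A there exist $\mu\in\Fl$ and $P\in\cR(\mu)$, with $m^P=\mu$, such that every $P'\in\cR(\mu)$ has a twin $P''$ satisfying
\[
J(\mu,P)\le J(\mu,P'').
\]
If Assumption U also holds, $P$ is a relaxed MFG solution.
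\end{theorem}

\begin{proof}
Under Assumption U the only twin of $P'$ is $P'$, so the second assertion follows from the first. The proof of the first has four steps.\medskip

\emph{Step 1: laws of small cost use little control.} Let $K\ge1$, $\mu\in\Fl_K$ and $P\in\cR(\mu)$. Lemma \ref{lem:moment} and Gronwall's lemma give $\sup_t\E^PV(X_t)\le C_0(K+\Psi(P))$, with $C_0\ge1$ depending only on the data. By (A.5) and Jensen's inequality,
\begin{equation}\label{eq:Jbounds}
\Psi(P)-C_1\omega(K+\Psi(P))\le J(\mu,P)\le c\,\Psi(P)+C_1\omega(K+\Psi(P)),
\end{equation}
where $C_1=(T+1)(C_0+1)$. Fix $\al_0\in A$. By Lemma \ref{lem:lift} some admissible law has the constant control $\al_0$. Hence, on $\Fl_K$,
\[
v\le B(K):=cT\psi(\al_0)+C_1\omega(K+T\psi(\al_0)).
\]
By \eqref{eq:Jbounds}, $v$ is also bounded below on $\Fl_K$, and $J(\mu,P)\le B(K)$ implies
\[
\Psi(P)\le\overline\Psi(K):=\sup\{r\ge0:r\le B(K)+C_1\omega(K+r)\}.
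\]
Since $\omega$ is sublinear, $B(K)$ and $\overline\Psi(K)$ are $o(K)$. We can therefore fix $K$ so large that
\begin{equation}\label{eq:K}
\overline\Psi(K)\le K,\qquad\chi(V)+c\,\overline\Psi(K)+T\omega(K)\le Ke^{-2cT}.
\end{equation}

\emph{Step 2: an invariant compact convex set.} Let $\bar u(t)=Ke^{-2c(T-t)}$, and let $w$ be the modulus given by Proposition \ref{prop:compact}(i) for $R=K$. Define
\[
\cK=\{\mu\in\Fl:\ \mu_t(V)\le\bar u(t)\text{ and }d_{BL}(\mu_t,\mu_s)\le w(|t-s|)\text{ for all }s,t\}.
\]
This set contains the constant flow $\chi$, it is convex, and it is compact by Ascoli's theorem. It lies in the normed space of continuous paths of signed measures under the bounded Lipschitz norm.

Let $\mu\in\cK$ and $P\in\cR(\mu)$ with $J(\mu,P)\le B(K)$, and put $u(t)=\E^PV(X_t)$. Lemma \ref{lem:moment} and \eqref{eq:K} yield $u(t)\le\bar u(0)+c\int_0^t(u+\bar u)\,ds$. Since $\bar u(t)=\bar u(0)+2c\int_0^t\bar u\,ds$, Gronwall's lemma gives $u\le\bar u$. As $\Psi(P)\le K$, we conclude that $m^P\in\cK$.\medskip

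\emph{Step 3: the fixed point.} Let $\bar v$ be the upper semicontinuous envelope of $v$ on $\cK$, so that $v\le\bar v\le B(K)$. For $\mu\in\cK$ define
\[
\cE(\mu)=\{m^P:\ P\in\cR(\mu),\ J(\mu,P)\le\bar v(\mu)\}.
\]
This is a convex subset of $\cK$ by Step 2. It is nonempty: $\Psi$ is bounded along a minimizing sequence by \eqref{eq:Jbounds}, so the infimum $v(\mu)$ is attained by Proposition \ref{prop:compact} and Lemma \ref{lem:cost}.

The graph of $\cE$ is closed. Indeed, let $\mu^n\to\mu$ in $\cK$, and let $P^n\in\cR(\mu^n)$ satisfy $J(\mu^n,P^n)\le\bar v(\mu^n)$ and $m^{P^n}\to\mu'$. We have $\Psi(P^n)\le K$. By Proposition \ref{prop:compact}, a subsequence converges to some $P\in\cR(\mu)$ with $m^P=\mu'$. Along it, Lemma \ref{lem:cost} gives
\[
J(\mu,P)\le\liminf_nJ(\mu^n,P^n)\le\limsup_n\bar v(\mu^n)\le\bar v(\mu).
\]
The Kakutani--Fan--Glicksberg theorem \cite[17.55]{AB} now provides $\mu\in\cK$ and $P\in\cR(\mu)$ with
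\begin{equation}\label{eq:fixed}
m^P=\mu,\qquad J(\mu,P)\le\bar v(\mu).
\end{equation}

\emph{Step 4: comparison with twins.} Let $P'\in\cR(\mu)$, and choose $\mu^n\to\mu$ in $\cK$ with $v(\mu^n)\to\bar v(\mu)$. By Lemma \ref{lem:lift} there is $Q^n\in\cQ(\mu,\mu^n)$ under which $(\Gamma,X)\sim P'$. By Proposition \ref{prop:compact} for the doubled system, a subsequence converges to some $Q\in\cQ(\mu,\mu)$, and $(\Gamma,X)\sim P'$ under $Q$ as well.

Let $P^n$ and $P''$ be the laws of $(\Gamma,Y)$ under $Q^n$ and $Q$. Then $P''$ is a twin of $P'$, $P^n\in\cR(\mu^n)$, and $P^n\to P''$ along the subsequence. The law of $\Gamma$ is the same under every $P^n$. The second part of Lemma \ref{lem:cost} therefore gives
\[
J(\mu,P'')=\lim_nJ(\mu^n,P^n)\ge\lim_nv(\mu^n)=\bar v(\mu)\ge J(\mu,P).\qedhere
\]
\end{proof}

\begin{remark}
By \eqref{eq:fixed}, a solution exists whenever $v$ is upper semicontinuous on $\cK$. If $b,\sigma,\beta$ do not depend on $\mu$, this follows from Lemma \ref{lem:cost} applied to constant sequences of laws. In that case Assumption A alone suffices.
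\end{remark}

We next give a criterion for Assumption U. An \emph{Osgood function} is a continuous nondecreasing $\rho\colon[0,\infty)\to[0,\infty)$, positive on $(0,\infty)$, with $\int_0^1dr/\rho(r)=\infty$. For a coefficient $F$ we write $\Delta F=F(t,x,\mu,\al)-F(t,y,\mu,\al)$.

\begin{assO}
There is a Borel partition $Z=Z_0\cup Z_1$ with the following property. For all $\mu\in\Fl$ and $R>0$ there are an Osgood function $\rho$ and a constant $C$ such that, with $\ell=C(1+\psi(\al))$, for all $t,\al$ and $|x|,|y|\le R$:
\begin{enumerate}[({O}.1)]
\item $\int_{Z_0}|\beta-h(\beta)|\,d\nu+\nu\{z\in Z_1:\beta\ne0\}\le\ell$;
\item $2(x-y)\cdot\Delta b_0+|\Delta\sigma|^2\le\ell\,|x-y|\,\rho(|x-y|)$, where
\[
b_0=b+\int_{Z_0}(\beta-h(\beta))\,d\nu-\int_{Z_1}h(\beta)\,d\nu;
\]
\item $\int_{Z_0}\min\{|\Delta\beta|^2,\,|x-y||\Delta\beta|\}\,d\nu\le\ell\,|x-y|\,\rho(|x-y|)$.
\end{enumerate}
\end{assO}

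Thus $b_0$ is the drift when the jumps in $Z_0$ are fully compensated and those in $Z_1$ are not compensated. No modulus of continuity is required of $\beta$ on $Z_1$. Condition (O.3) holds if $\beta$ is Lipschitz in $x$ with values in $L^2(\nu)$ or in $L^1(\nu)$. The latter case covers infinite-activity jumps of finite variation with Lipschitz intensities.

\begin{proposition}\label{prop:OU}
Assumptions A and O imply Assumption U.
\end{proposition}

\begin{proof}
Fix $Q\in\cQ(\mu,\mu)$ and $R$. Replacing $\rho(r)$ by $r^{-1}\int_r^{2r}\rho$, which lies between $\rho(r)$ and $\rho(2r)$, we may assume that $\rho\in C^1(0,\infty)$. For $\delta>0$ and $n\ge1$ let
\[
s(w)=\sqrt{\delta^2+|w|^2},\qquad G(s)=1-\exp\Big(-\frac1n\int_\delta^s\frac{dr}{\rho(r)}\Big),\qquad\Phi=G\circ s .
\]
Then $0\le\Phi\le1$, $G$ is concave, and $0\le G'(s)\le1/(n\rho(s))$. At a point with $w=x-y$, the generator of the doubled system applied to $\Phi(x-y)$ equals
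\begin{multline*}
\Delta b_0\cdot D\Phi+\tfrac12\tr[\Delta\sigma\,\Delta\sigma^\top D^2\Phi]+\int_{Z_0}\big[\Phi(w+\Delta\beta)-\Phi(w)-\Delta\beta\cdot D\Phi\big]d\nu\\
+\int_{Z_1}\big[\Phi(w+\Delta\beta)-\Phi(w)\big]d\nu .
\end{multline*}
This vanishes if $w=0$. Let $w\ne0$ and $|x|,|y|\le R$. We have $Ds=w/s$ and $D^2s\le I/s$, so by (O.2) the first two terms add up to at most $\ell/(2n)$. By concavity of $G$, the integrand over $Z_0$ is at most
\[
G'(s)\min\{|\Delta\beta|^2/(2s),\,2|\Delta\beta|\},
\]
so by (O.3) the third term is at most $2\ell/n$. The last term is at most $2\ell$ by (O.1). The generator is therefore bounded above by $(3/n+2\cdot\one_{\{w\ne0\}})\,\ell$.

Let $\Lambda_t=\int_{[0,t]\times A}\ell\,d\Gamma$, and let $\tau$ be the minimum of a given $t\le T$ and the first time at which $|X|\vee|Y|>R$. It\^o's formula gives
\[
\E\big[e^{-2\Lambda_\tau}\Phi(X_\tau-Y_\tau)\big]\le\E\int_0^\tau e^{-2\Lambda_r}\Big(\frac3n+2\cdot\one_{\{X_r\ne Y_r\}}-2\Phi(X_r-Y_r)\Big)d\Lambda_r .
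\]
By Osgood's condition, $\Phi(w)\to\one_{\{w\ne0\}}$ as $\delta\to0$. Letting $\delta\to0$ and then $n\to\infty$, we get $X_\tau=Y_\tau$ a.s. It remains to let $R\to\infty$.
\end{proof}

\section{Existence of a Markovian MFG solution}\label{sec:markov}

Let $\Pi(t,x,\mu,\al)$ be the L\'evy measure, that is, the restriction to $\R^d\setminus\{0\}$ of the image of $\nu$ under $\beta(t,x,\mu,\al,\cdot)$.

\begin{assC}
For all $(t,x,\mu)$, the following set is convex:
\[
\big\{\big((b,\sigma\sigma^\top,\Pi)(t,x,\mu,\al),\,y\big):\ \al\in A,\ y\ge f(t,x,\mu,\al)\big\}.
\]
\end{assC}

The next result replaces an admissible law by a Markovian one. The projection theorem of Larsson and Long \cite{LaLo} has a growth condition on the projected characteristics, which unbounded controls may violate. One could argue through the forward equations of Kurtz and Stockbridge \cite{KS}, as in \cite{LYZ}. We give a direct proof, adapting the concatenation method of Brunick and Shreve \cite{BS} to jumps.

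\begin{proposition}\label{prop:markov}
Under Assumption A, let $\mu\in\Fl$ and $P\in\cR(\mu)$. There is a Markovian $P^*\in\cR(\mu)$ with $m^{P^*}=m^P$ and $J(\mu,P^*)=J(\mu,P)$. Under Assumption C there is also a strict Markovian $P^{**}\in\cR(\mu)$ with $m^{P^{**}}=m^P$ and $J(\mu,P^{**})\le J(\mu,P)$.
\end{proposition}

\begin{proof}
Write $m=m^P$ and disintegrate the occupation measure:
\begin{equation}\label{eq:occ}
\E^P[\delta_{X_t}(dx)\Gamma_t(d\al)]\,dt=dt\,m_t(dx)\,\widehat\Gamma(t,x)(d\al).
\end{equation}

\emph{Step 1: concatenation.} Let $\pi$ be a partition $0=t_0<\dots<t_N=T$. The $k$th \emph{segment} is the restriction of $(\Gamma,X)$ to $[t_k,t_{k+1}]$. Define a law $P^\pi$ as follows. The initial segment has its law under $P$. Given the earlier segments, the $k$th one is drawn from its conditional law under $P$ given $X_{t_k}$, evaluated at the endpoint just reached.

By induction, each segment has the same law under $P^\pi$ as under $P$. In particular, the marginals of $X$ and the value of $\Psi$ are unchanged. Under $P^\pi$, the $k$th segment is independent of the earlier ones given $X_{t_k}$, and the increments of $\cM^{\mu,\phi}$ on $[t_k,t_{k+1}]$ are functions of this segment. So $\cM^{\mu,\phi}$, a true $P$-martingale by Lemma \ref{lem:rep}, is a $P^\pi$-martingale. Hence $P^\pi\in\cR(\mu)$.\medskip

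\emph{Step 2: choice of the partition.} Let $(\zeta_i)_{i\ge1}$ be continuous functions on $A$, bounded by $1$, that determine probability measures. Put
\[
\xi^i_t=\Gamma_t(\zeta_i)-\widehat\Gamma(t,X_t)(\zeta_i),\qquad I^i_t=\int_0^t\xi^i_s\,ds .
\]
By \eqref{eq:occ}, for a.e.\ $t$ we have $\E^P[\xi^i_t\mid X_t]=0$ for all $i$. Call such times \emph{good}. By Lebesgue's differentiation theorem and bounded convergence,
\[
\eps(\delta):=\sum_i2^{-i}\int_0^{T-\delta}\E^P\big|\delta^{-1}(I^i_{s+\delta}-I^i_s)-\xi^i_s\big|\,ds\to0\qquad\text{as }\delta\to0 .
\]
For $u\in(0,\delta)$, consider the intervals $[s_k,s_k+\delta]\subset[0,T]$ with $s_k=u+k\delta$, and let $\Delta^i_k$ be the increment of $I^i$ on the $k$th one. The average over $u$ of
\[
\sum_i2^{-i}\sum_k\E^P\big|\Delta^i_k-\delta\,\xi^i_{s_k}\big|
\]
equals $\eps(\delta)$. We can thus choose $u$ such that this sum is at most $\eps(\delta)$ and all the $s_k$ are good. Let $\pi_\delta$ consist of $0$, $T$ and the points $u+k\delta\in(0,T)$.

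Under $P^{\pi_\delta}$, the conditional mean of $\Delta^i_k$ given the earlier segments is $\E^P[\Delta^i_k\mid X_{s_k}]$. Since $s_k$ is good, its $L^1$ norm is at most $\E^P|\Delta^i_k-\delta\xi^i_{s_k}|$. The centered increments are orthogonal, each has variance at most $4\delta^2$, and there are at most $T/\delta$ of them. At most two incomplete intervals enter $I^i_t$. Therefore, for every $t$,
\begin{equation}\label{eq:Ismall}
\sum_i2^{-i}\,\E^{P^{\pi_\delta}}|I^i_t|\le\eps(\delta)+2\sqrt{T\delta}+4\delta .
\end{equation}

\emph{Step 3: passage to the limit.} By Proposition \ref{prop:compact}, $P^{\pi_\delta}$ converges along a sequence $\delta\to0$ to some $P^*\in\cR(\mu)$ with $m^{P^*}=m$. Approximate $(t,x)\mapsto\widehat\Gamma(t,x)(\zeta_i)$ in $L^1(dt\,m_t(dx))$ by bounded continuous functions. By Lemma \ref{lem:integral}, this approximates $I^i_t$ by bounded continuous functions on $\Omega$. The $L^1$ error is uniform over all the laws involved, because they share the marginals $m_t$. So \eqref{eq:Ismall} gives $\E^{P^*}|I^i_t|=0$ for all $i$ and $t$.

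It follows that $P^*$-a.s.\ $\Gamma_t=\widehat\Gamma(t,X_t)$ for a.e.\ $t$. Thus $P^*$ has the occupation measure \eqref{eq:occ} and the terminal law $m_T$, and its cost is $J(\mu,P)$.\medskip

\emph{Step 4: strict controls.} Let $(k_i)$ be a sequence in $C^1_c(\R^d\setminus\{0\})$ that determines Radon measures, and put $\Xi=(b,\sigma\sigma^\top,(\Pi(k_i))_i)\in\R^{\mathbb N}$. Fix $(t,x)$ with $\widehat\Gamma(t,x)(\psi)<\infty$, which holds $dt\,m_t(dx)$-a.e. The function $f$ and each coordinate of $\Xi$ are continuous in $\al$ and bounded by multiples of $1+\psi$.

The set $\{(\Xi(\al),y):y\ge f(\al)\}$ is convex by Assumption C. It is closed because $f$ has compact sublevel sets in $\al$, by (A.5). By the Hahn--Banach theorem it contains the $\widehat\Gamma(t,x)$-average $(\overline\Xi,\overline f)$ of $(\Xi,f)$. Hence $\{\al:\Xi(\al)=\overline\Xi,\ f(\al)\le\overline f\}$ is nonempty and compact. These sets are the sections of a Borel set, so they have a Borel selection $\widehat\gamma(t,x)$ by \cite[Theorem 18.18]{Ke}. We set $\widehat\gamma=\al_0$ at the remaining points.

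For $dt\,m_t(dx)$-a.e.\ $(t,x)$, the triplet $(b,\sigma\sigma^\top,\Pi)$ at $\widehat\gamma(t,x)$ is the $\widehat\Gamma(t,x)$-average of the triplets, and so the same is true of $L\phi$. Let $P^{**}$ be the law of $(dt\,\delta_{\widehat\gamma(t,X_t)},X)$ under $P^*$. The martingales $\cM^{\mu,\phi}$ and the marginals of $X$ are unchanged, the cost does not increase, and $\Psi(P^{**})<\infty$ by (A.5).
\end{proof}

We can now state the main result.

\begin{theorem}\label{thm:main}
Let Assumption A hold.
\begin{enumerate}[\upshape(i)]
\item The law $P$ in Theorem \ref{thm:twin} can be taken Markovian, and strict Markovian under Assumption C.
\item Under Assumption U, and in particular under Assumption O, there exists a Markovian MFG solution.
\item If Assumption C holds and Assumption U holds for strict controls, there exists a strict Markovian MFG solution.
\end{enumerate}
\end{theorem}

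\begin{proof}
Proposition \ref{prop:markov} preserves the flow and does not increase the cost. This gives (i), and (ii) follows with Proposition \ref{prop:OU}. For (iii), let $P$ be the strict Markovian law from (i) and let $P'\in\cR(\mu)$. By Proposition \ref{prop:markov} there is $P'_1\in\cR(\mu)$ with a strict control and $J(\mu,P'_1)\le J(\mu,P')$. The only twin of $P'_1$ is $P'_1$, so $J(\mu,P)\le J(\mu,P'_1)\le J(\mu,P')$.
\end{proof}

Here is what the theorem gives for polynomial growth. Let $\cP^p(\R^d)$ be the $p$-Wasserstein space and $|m|_p=(\int|x|^p\,dm)^{1/p}$.

\begin{corollary}\label{cor:power}
Let $p'>p\ge1$ and $\chi\in\cP^{p'}(\R^d)$, and let $p_\sigma\in[0,2]$ with $p_\sigma<p'$. Consider
\[
dX_t=b\,dt+\sigma\,dW_t+\beta\,dN_t,
\]
where $N$ is a counting process with intensity $\lambda$. Suppose that $b,\sigma,\beta,\lambda,f$ are functions of $(t,x,m,\al)$ with $m=\mu_t$, and that $g$ is a function of $(x,m)$ with $m=\mu_T$. Suppose that all of them are measurable in $t$ and continuous in $(x,m,\al)\in\R^d\times\cP^p(\R^d)\times A$. With $G=1+|x|+|m|_p+|\al|$ and $G_0=1+|x|^p+|m|_p^p$, assume for some $c_1,c_2>0$ that
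\begin{gather*}
|b|+|\beta|+\lambda+\lambda|\beta|\le c_1G,\qquad|\sigma|^2\le c_1(|x|^2+G^{p_\sigma}),\\
c_2|\al|^{p'}-c_1G_0\le f\le c_1(G_0+|\al|^{p'}),\qquad|g|\le c_1G_0 .
\end{gather*}
If $b$ and $\sigma$ are Lipschitz in $x$, uniformly in the other variables, or more generally satisfy \textup{(O.2)} with $b_0=b$, then there exists a Markovian MFG solution.
\end{corollary}

\begin{proof}
Take $Z=Z_1=(0,\infty)$ with Lebesgue measure, the jump coefficient $\beta\one_{\{z\le\lambda\}}$, and the drift $b+\lambda h(\beta)$ in \eqref{eq:L}. Let $V=(1+|x|^2)^{p'/2}$ and $\psi=c_2|\al|^{p'}$.

Convergence in $\Fl_R$ implies $p$-Wasserstein convergence of the marginals. The integral in (A.2) is at most $\lambda|\beta_n-\beta|^2+|\lambda_n-\lambda|$, so (A.2) holds. Condition (A.3) holds because $1\vee p_\sigma<p'$. Each of $|b||DV|$, $|\sigma|^2|D^2V|$ and
\[
\lambda|V(x+\beta)-V(x)|\le C\lambda|\beta|(1+|x|+|\beta|)^{p'-1}
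\]
is at most $CG^{p'}\le C'(V(x)+m(V)+\psi(\al))$, which gives (A.4). Condition (A.5) holds with $\omega(r)=C(1+r^{p/p'})$. Finally, (O.1) follows from $\lambda\le c_1G$, (O.2) is assumed, and (O.3) is void.
\end{proof}

\begin{remark}
The model of \cite{BCD} is the case of a bounded intensity $\lambda=\lambda(t)$, with drift $b-\lambda\beta$ in place of $b$. The model of \cite{La} is the case $\lambda=0$. Both papers admit controls with only a $p$th moment, but those without a $p'$th moment have infinite cost, so the notions of solution agree. The hypotheses of \cite{SS} imply Assumptions A, O and C, with $\psi$ their coercivity function for the control and $\rho(r)=r$. In Corollary \ref{cor:power}, Assumption C holds for instance if $A$ is convex, $b$ and $\lambda$ are affine in $\al$, $\sigma$ and $\beta$ do not depend on $\al$, and $f$ is convex in $\al$.
\end{remark}

\section{Sharpness of the assumptions}\label{sec:sharp}

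\subsection{Regularity in the state}
Twins cannot be removed from Theorem \ref{thm:twin}.

\begin{theorem}\label{thm:osgood}
Let $\rho\colon[0,\infty)\to[0,\infty)$ be continuous, concave, nondecreasing and positive on $(0,\infty)$, with $\rho(0)=0$. Consider the games satisfying Assumption A with $\beta=0$, constant $\sigma$ and $|\Delta b|\le C\rho(|x-y|)$ for some $C$. All of them have a relaxed MFG solution if and only if $\int_0^1dr/\rho(r)=\infty$.

If the integral is finite, then for every $T>0$ there is a game in this class with no relaxed MFG solution, although $A$ is compact, all data are bounded, Assumption C holds, the drift is Lipschitz in $\mu_t$, and pathwise uniqueness holds for every strict control with piecewise constant paths.
\end{theorem}

\begin{proof}
If the integral diverges, Assumption O holds and Theorem \ref{thm:main} applies. Suppose that it converges. Write $[x]=x^+\wedge1$ and
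\[
\Theta(x)=\int_0^x\frac{dr}{\rho([r])}\quad(x\ge0),\qquad y_t=\Theta^{-1}(t),\qquad\theta(t,\mu)=\Big([y_t]-\int[x^2]\,\mu_t(dx)\Big)^+,
\]
where $x=(x^1,x^2)\in\R^2$ and superscripts denote coordinates. Let $A=[-1,1]$ and $X_0=0$, and consider
\[
dX^1_t=dW_t,\qquad dX^2_t=\big(\rho([X^2_t])+|\sin X^1_t-\gamma_t|+\theta(t,\mu)\big)dt,\qquad f=[x^2],\quad g=0 .
\]
Assumption A holds with $V=1+|x|^2$ and $\psi=0$. Assumption C holds because the possible drifts form a segment and $f$ does not depend on $\al$. The bound on $\Delta b$ follows from the concavity of $\rho$.\medskip

\emph{Step 1: best responses.} Fix $\mu$ and write $\theta_t=\theta(t,\mu)$, a continuous function of $t$. The map
\[
x\mapsto\int_0^\cdot\big(\rho([x_s])+\theta_s\big)ds
\]
is monotone. Its iterates starting from $0$ therefore increase to a solution $\underline x$ of $\dot x=\rho([x])+\theta$, $x_0=0$. By induction on the iterates, $X^2\ge\underline x$ under every admissible law. The choice $\gamma_t=\sin X^1_t$, $X^2=\underline x$ is admissible. Hence every optimal law satisfies $[X^2_t]=[\underline x_t]$ for all $t$.\medskip

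\emph{Step 2: there is no equilibrium.} By Step 1, an equilibrium would satisfy $\theta_t=([y_t]-[\underline x_t])^+$. Let $t_0=\inf\{t:\theta_t>0\}\wedge T$.

If $t_0>0$, all the iterates vanish on $[0,t_0]$, and so does $\underline x$. Then $\theta_t=[y_t]>0$ on $(0,t_0)$, a contradiction.

If $t_0=0$, then $\underline x_t>0$ for all $t>0$, and $\frac d{dt}\Theta(\underline x_t)\ge1$. Hence $\underline x\ge y$ and $\theta\equiv0$, again a contradiction.\medskip

\emph{Step 3: piecewise constant controls.} Almost surely, every level set of $\sin W$ is Lebesgue-null. If $\gamma$ is piecewise constant, it follows that $F_t=|\sin W_t-\gamma_t|+\theta_t>0$ for a.e.\ $t$. Any two solutions $x,\tilde x$ of the second equation are then positive on $(0,T]$, and
\[
\frac d{dt}\big(\Theta(x_t)-\Theta(\tilde x_t)\big)=F_t\Big(\frac1{\rho([x_t])}-\frac1{\rho([\tilde x_t])}\Big).
\]
The product of the right-hand side with $x_t-\tilde x_t$ is nonpositive. So $|\Theta(x_t)-\Theta(\tilde x_t)|$ is nonincreasing on $(0,T]$. It tends to $0$ as $t\to0$, hence $x=\tilde x$.
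\end{proof}

Deleting $X^1$ and the term $|\sin X^1-\gamma|$ leaves a one-dimensional game without noise to which Steps 1 and 2 still apply. The role of that term is reminiscent of the classical example of Pli\'s \cite{Pl} on the relaxation of non-Lipschitz control systems.

\subsection{Growth of the costs}
The function $\omega$ in (A.5) cannot be allowed to grow linearly. The following is a variant of the example in \cite[Section 7]{La}. Let $T=1$, $dX_t=\gamma_t\,dt$, $X_0=0$, $A=\R$, $f=\al^2$ and $g=(x-2\bar m-1)^2$, where $\bar m$ is the mean of $\mu_1$. With $V=1+x^2$ and $\psi=\al^2$, all the other hypotheses hold. By Jensen's inequality every optimal law has $X_1=\bar m+\frac12$, so there is no equilibrium.

\subsection{Convexity}
Assumption C involves the L\'evy measure. In \cite[Assumption C]{BCD}, convexity is instead required of the set $\{(b,\beta,\sigma\sigma^\top,y):y\ge f\}$, which involves the jump size. The generator is not affine in the jump size, and that condition does not give strict Markovian solutions.

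\begin{proposition}\label{prop:nostrict}
There is a game with bounded coefficients, satisfying Assumptions A and C of \cite{BCD}, that has no strict Markovian MFG solution.
\end{proposition}

\begin{proof}
Let $d=1$, $A=[-1,1]$, $X_0=0$ and $dX_t=\gamma_t\,dN_t$, with $N$ a Poisson process of unit intensity. In the compensated notation of \cite{BCD}, this is $b=\beta=\al$ and $\sigma=0$. Put $\varrho=\frac12(\delta_{-1}+\delta_1)$, and let $\bar\mu$ be the flow of the random walk generated by the relaxed control $\Gamma_t=\varrho$. Take $g=0$ and
\[
f(t,x,\mu,\al)=\int e^{-(x-y)^2}(\mu_t-\bar\mu_t)(dy).
\]
This cost is bounded, continuous, Lipschitz in $\mu_t$ and independent of $\al$. The assumptions of \cite{BCD} are therefore satisfied.

Let $\mu$ be the flow of a relaxed MFG solution. Comparing its cost with that of the random walk gives
\[
\int_0^T\!\!\iint e^{-(x-y)^2}(\mu_t-\bar\mu_t)(dx)\,(\mu_t-\bar\mu_t)(dy)\,dt\le0 .
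\]
The Gaussian kernel is strictly positive definite, so $\mu=\bar\mu$.

Suppose that the solution has a strict feedback $\widehat\gamma$. We compare the two forward equations satisfied by $\bar\mu$, on a countable determining family of test functions. For a.e.\ $t$, they show that the image of $\bar\mu_t$ under $x\mapsto x+\widehat\gamma(t,x)$ equals $\bar\mu_t*\varrho$. The first measure has an atom of mass at least $\bar\mu_t(\{0\})\ge e^{-t}$. Every atom of the second has mass at most $\frac12$. This is impossible for $t<\log2$.
\end{proof}

\section{Conclusions}

For controlled L\'evy-type dynamics with continuous data and Lyapunov growth, pathwise uniqueness of the state equation is enough for a Markovian equilibrium. Without it an equilibrium may fail to exist, and Theorem \ref{thm:twin} describes what remains true. Among concave moduli of continuity for the drift, the dividing line is Osgood's condition.

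Assumption U is sufficient but not necessary for a given game. Two cases are not settled here. One is that of a uniformly elliptic controlled volatility that is merely continuous, where we obtain only the twin form of the result. The other is that of costs growing at the critical rate, as in the interbank model of \cite{BCD}. Section \ref{sec:sharp} shows that the latter needs additional structure.

\appendix

\section{Estimates and compactness}

Assumption A is in force throughout the appendix.

\subsection{An a priori estimate}
Let $\eta_j\colon[0,\infty)\to[0,\infty)$ be concave, nondecreasing and $C^2$, equal to the identity on $[0,j]$ and constant on $[j+2,\infty)$. Then $V_j=\eta_j\circ V$ belongs to $C^2_b$ and $V_j\le V$. By concavity,
\begin{equation}\label{eq:Vj}
LV_j\le\eta_j'(V)\,LV,\qquad0\le\eta_j'\le1,\qquad\eta_j'(V)\,V\le V_j .
\end{equation}

\begin{lemma}\label{lem:moment}
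If $P\in\cR(\mu)$, then $u(t)=\E^PV(X_t)$ is bounded on $[0,T]$ and
\[
u(t)\le\chi(V)+c\,\Psi(P)+T\omega(\|\mu\|)+c\int_0^t\big(u(s)+\mu_s(V)\big)ds .
\]
\end{lemma}

\begin{proof}
By \eqref{eq:Vj} and (A.4), $LV_j\le c(V_j+\mu_t(V)+\psi)+\omega(\|\mu\|)$. Apply It\^o's formula up to $t\wedge S_r$ and let $r\to\infty$. This gives the stated inequality with $\E^PV_j(X_t)$ in place of $u(t)$. Gronwall's lemma bounds this function uniformly in $j$, and Fatou's lemma concludes the proof.
\end{proof}

\subsection{Continuity of the integrands}
For $\phi\in C^2_b$, let $\widehat L\phi(t,x,\hat x,\mu,\al)$ be the expression \eqref{eq:L} with the coefficients evaluated at $\hat x$ instead of $x$. It is bounded by $C\kappa(t,\hat x,\mu,\al)$.

For fixed $t$, it is continuous in $(x,\hat x,\mu,\al)\in\R^{2d}\times\Fl_R\times A$. Indeed, along a convergent sequence the jump integrands are dominated by
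\[
C\big(|\beta|^2\wedge1+|\beta_n-\beta|^2\wedge1\big),
\]
which converges in $L^1(\nu)$ by (A.2). The generalized dominated convergence theorem then applies along a.e.\ convergent subsequences. In particular, $L\phi$ is continuous in $(x,\mu,\al)$.

\begin{lemma}\label{lem:integral}
Let $F(t,x,\mu,\al)$ be bounded, Borel, and continuous on $\R^d\times\Fl_R\times A$ for each $t$. If $(\Gamma^n,x^n)\to(\Gamma,x)$ in $\Omega$, $\mu^n\to\mu$ in $\Fl_R$ and $s_n\to s$ in $[0,T]$, then
\[
\int_{[0,s_n]\times A}F(t,x^n_t,\mu^n,\al)\,d\Gamma^n\to\int_{[0,s]\times A}F(t,x_t,\mu,\al)\,d\Gamma .
\]
\end{lemma}

\begin{proof}
Replacing $s_n$ by $s$ costs at most $\|F\|_\infty|s_n-s|$. For a.e.\ $t$ we have $x^n_t\to x_t$, so $F(t,x^n_t,\mu^n,\cdot)\to F(t,x_t,\mu,\cdot)$ uniformly on compact subsets of $A$. By tightness of $(\Gamma^n)$ and dominated convergence in $t$, we may replace $(x^n,\mu^n)$ by $(x,\mu)$. Finally, for measures with a fixed first marginal, weak convergence implies convergence of the integrals of bounded functions that are measurable in $t$ and continuous in $\al$ \cite{JM}.
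\end{proof}

\subsection{Compactness of admissible laws}
For $t>0$, let $\pi_n(t)$ be the largest multiple of $1/n$ that is strictly smaller than $t$. An \emph{$n$-delayed solution} solves \eqref{eq:sde} with the argument $X_{t-}$ of the coefficients replaced by $\widehat X_t$. Here $\widehat X_t$ is obtained from $X_{t-}$ by replacing a fixed set of coordinates by those of $X_{\pi_n(t)}$.

\begin{proposition}\label{prop:compact}
Let $R>0$.
\begin{enumerate}[\upshape(i)]
\item There is a function $w$ with $w(\delta)\to0$ as $\delta\to0$ such that $d_{BL}(m^P_t,m^P_s)\le w(|t-s|)$ whenever $\mu\in\Fl_R$, $P\in\cR(\mu)$ and $\Psi(P)\le R$.
\item Let $\mu^n\to\mu$ in $\Fl_R$ and $\Psi(P^n)\le R$. Suppose either that $P^n\in\cR(\mu^n)$ for all $n$, or that $\mu^n=\mu$ and $P^n$ is the law of an $n$-delayed solution for all $n$. Then $(P^n)$ is tight and every limit point $P$ belongs to $\cR(\mu)$. Along a subsequence converging to $P$, the law of $X_t$ converges for every $t$.
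\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma \ref{lem:rep} we may work on set-ups. For an exact solution we put $\widehat X_t=X_{t-}$. Let $\theta_j=\inf\{t:V(X_t)\ge j\}$. On $(0,\theta_j]$, both $X_{t-}$ and $\widehat X_t$ stay in a ball depending only on $j$. By (A.3), at these points $\kappa\le\eps\psi+C_{j,\eps}$ for every $\eps>0$.\medskip

\emph{Step 1: small increments.} Let $\tau\le\tau'\le\tau+\delta$ be stopping times. It\^o's formula, applied to $1-\exp(-|x-X_{\tau\wedge\theta_j}|^2)$, gives
\begin{equation}\label{eq:incr}
\E\big[|X_{\tau'\wedge\theta_j}-X_{\tau\wedge\theta_j}|^2\wedge1\big]\le C\inf_{\eps>0}\big(\eps R+C_{j,\eps}\delta\big).
\end{equation}
The right-hand side tends to $0$ with $\delta$.\medskip

\emph{Step 2: the delay is negligible.} For $\phi\in C^2_b$ let
\[
E_n(\phi,j)=\E\int_{[0,\theta_j\wedge T]\times A}\big|\widehat L\phi(t,X_t,\widehat X_t,\mu^n,\al)-L\phi(t,X_t,\mu^n,\al)\big|\,d\Gamma ,
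\]
computed for the $n$th solution. It vanishes for exact solutions. We claim that it tends to $0$ for delayed ones.

Given $\eps>0$, the region $\{\psi>k\}$ contributes at most $C\eps R$ if $k$ is large. On the compact set $\{\psi\le k\}$ the integrand is bounded. For fixed $t$, \eqref{eq:incr} shows that $(X_t-\widehat X_t)\one_{\{t<\theta_j\}}\to0$ in probability. By uniform continuity of $\widehat L\phi(t,\cdot,\cdot,\mu,\cdot)$ on compact sets, the supremum of the integrand over $\{\psi\le k\}$ tends to $0$ in probability on $\{t<\theta_j\}$. Dominated convergence proves the claim.\medskip

\emph{Step 3: tightness.} By \eqref{eq:weakL} and \eqref{eq:Vj}, $LV_j\le C_R(V_j+\psi)$. It\^o's formula and Gronwall's lemma give $\E V_j(X_{T\wedge\theta_j})\le C(1+E_n(V_j,j))$, with $C$ independent of $j$ and $n$. On $\{\theta_j\le T\}$ we have $V_j(X_{\theta_j})\ge j$, so
\begin{equation}\label{eq:contain}
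\mathbb P(\theta_j\le T)\le C\,\frac{1+E_n(V_j,j)}{j}.
\end{equation}
For exact solutions, \eqref{eq:incr} and \eqref{eq:contain} prove (i). In both cases, together with Step 2, they verify Aldous's criterion \cite[Theorem VI.4.5]{JS}, so the laws of $X$ are tight. The laws of $\Gamma$ are tight because $\Psi(P^n)\le R$.\medskip

\emph{Step 4: identification of the limit.} Pass to a convergent subsequence and realize it as $(\Gamma^n,X^n)\to(\Gamma,X)$ a.s. Then $X_0\sim\chi$, and $\E\Psi(\Gamma)\le R$ by Fatou's lemma.

For each path, $S_r$ and the map stopping a path at $S_r$ are continuous at that path for all but countably many $r$ \cite[VI.2.10--2.12]{JS}. By Fubini's theorem, for a.e.\ $r$ they are a.s.\ continuous at $X$. Fix such an $r$, a function $\phi\in C_c^\infty$, and a time $t$ outside the countable set $\mathcal T$ of fixed discontinuities of $X$. We claim that
\begin{equation}\label{eq:L1}
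\cM^{\mu^n,\phi}_{t\wedge S_r}(\Gamma^n,X^n)\to\cM^{\mu,\phi}_{t\wedge S_r}(\Gamma,X)\qquad\text{in }L^1 .
\end{equation}
The terms $\phi(X^n_{t\wedge S_r})$ converge a.s.\ and are bounded. In the integral term, multiply $L\phi$ by continuous compactly supported cutoffs in $x$ and $\al$, equal to $1$ on $\{|x|\le r\}$ and on $\{\psi\le k\}$. The result converges by Lemma \ref{lem:integral}. By (A.3), the cutoffs change the integral by at most $C\eps R$ in $L^1$ if $k$ is large, uniformly in $n$ and for the limit. This proves \eqref{eq:L1}.

Let $s<t$ lie outside $\mathcal T$. Let $H$ be a bounded continuous function of $\Gamma|_{[0,s]\times A}$ and of finitely many $X_{s_i}$ with $s_i\le s$ and $s_i\notin\mathcal T$. Since $S_r\le\theta_j$ for large $j$, It\^o's formula and Step 2 give
\[
\E^{P^n}\big[H\big(\cM^{\mu^n,\phi}_{t\wedge S_r}-\cM^{\mu^n,\phi}_{s\wedge S_r}\big)\big]\to0 .
\]
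By \eqref{eq:L1} and right-continuity, $\cM^{\mu,\phi}_{\cdot\wedge S_r}$ is a martingale under the limit law $P$. As $r$ can be taken arbitrarily large, $P\in\cR(\mu)$. Lemma \ref{lem:rep} now shows that $\mathcal T$ is empty, so $X^n_t\to X_t$ a.s.\ for every $t$.
\end{proof}

\subsection{Existence of couplings and continuity of the cost}

\begin{lemma}\label{lem:lift}
Let $\mu,\mu'\in\Fl$. For every $\al_0\in A$, some law in $\cR(\mu)$ has the constant control $\al_0$. For every $P'\in\cR(\mu)$, there is $Q\in\cQ(\mu,\mu')$ under which $(\Gamma,X)\sim P'$.
\end{lemma}

\begin{proof}
On any set-up, delaying all coordinates gives an explicit Euler scheme. It is well defined on each successive interval by (A.3) and $\Psi(\Gamma)<\infty$. For the first assertion, run this scheme with $\Gamma_t=\delta_{\al_0}$, a Brownian motion and a Poisson random measure, and apply Proposition \ref{prop:compact}(ii).

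For the second, realize $P'$ as the law of a solution $(\Gamma,X)$ on a set-up. Let $Y^n$ be the Euler scheme on that set-up with flow $\mu'$ and $Y^n_0=X_0$. Then $(X,Y^n)$ is an $n$-delayed solution of the doubled system. By Proposition \ref{prop:compact}(ii), the laws of $(\Gamma,X,Y^n)$ have a limit point $Q\in\cQ(\mu,\mu')$. Its $(\Gamma,X)$-marginal is $P'$.
\end{proof}

\begin{lemma}\label{lem:cost}
Let $\mu^n\to\mu$ in $\Fl_R$, and let $P^n\in\cR(\mu^n)$ satisfy $\Psi(P^n)\le R$ and $P^n\to P$. Then $J(\mu,P)\le\liminf_nJ(\mu^n,P^n)$. If the law of $\Gamma$ is the same under all the $P^n$, then $J(\mu^n,P^n)\to J(\mu,P)$.
\end{lemma}

\begin{proof}
By Proposition \ref{prop:compact}, $P\in\cR(\mu)$ and the terminal laws converge. Let $J_k$ be the cost with $f$ and $g$ clipped to $[-k,k]$. By Lemma \ref{lem:integral}, $J_k(\mu^n,P^n)\to J_k(\mu,P)$ for each $k$. By dominated convergence, $J_k(\mu,P)\to J(\mu,P)$ as $k\to\infty$.

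Lemma \ref{lem:moment} bounds $\E^{P^n}V(X_t)$ uniformly in $n$ and $t$. Since $\omega$ is sublinear, the variables $e(X_t,\mu^n)$ are uniformly integrable under $P^n$, uniformly in $t$. They dominate $f^-$ and $|g|$ by (A.5). Hence $J(\mu^n,P^n)\ge J_k(\mu^n,P^n)-\eps_k$, where $\eps_k\to0$ does not depend on $n$. This proves the first claim.

If the law of $\Gamma$ is fixed, then $\psi$ is integrated against the same measure $\E^{P^n}[\Gamma]$ for all $n$. The bound $f^+\le c\psi+e$ then makes $f^+$ uniformly integrable too. So $J(\mu^n,P^n)-J_k(\mu^n,P^n)\to0$ as $k\to\infty$, uniformly in $n$, which proves the second claim.
\end{proof}

\end{document}
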